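\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{The $k$-Distinct Language Between $2.058^k$ and $2.678^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-distinct language $L_{k,n}$ consists of the repetition-free words of length at most $k$ over an $n$-symbol alphabet. The smallest known nondeterministic finite automata (NFAs) for it have size $3.918^k n^{O(1)}$, and the known lower bound has exponential base two. We improve both bounds. We deterministically construct an NFA of size $2.678^k n^{O(1)}$, and we prove that $\Omega((2+\sqrt5)^{k/2})=\Omega(2.058^k)$ states are necessary when $n\ge k^2$. In particular, size $2^{k+o(k)}n^{O(1)}$ is impossible.

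The upper bound amplifies \emph{timed gadgets}, which need to accept only a prescribed distribution of local inputs. Symbols that occur close together in the word may share a gadget, and an auxiliary guess is stored only while the middle of the word is read. The lower bound fixes a random prefix and suffix and counts the pairs of states needed to read the short factor between them. We also show that an optimal exponential base exists and that our deterministic construction attains it.
\end{abstract}

\section{Introduction}

For integers $1\le k\le n$, write
\[
 L_{k,n}\triangleq\{x_1\cdots x_j\in[n]^j: 0\le j\le k\text{ and }x_1,\ldots,x_j\text{ are distinct}\}\ .
\]
We ask how small an NFA for this language can be. As in~\cite{BB}, an NFA has one initial state, each transition consumes one symbol, and size means the number $|Q|+|\Delta|$ of states and transitions. All our results also hold for the variant in which only words of length exactly $k$ are accepted.

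Ben-Basat, Gabizon, and Zehavi~\cite{BGZ} gave a construction of size $4^{k+o(k)}n^{O(1)}$ and a lower bound with base two. Ben Basat~\cite{BB} recently reduced the upper bound to $3.918^kn^{O(1)}$, reported an exploratory computation reaching base $3.91322$, and asked for the gap to be closed. We show that the optimal base lies strictly between $2$ and $\e$.

\subsection{Related work}

The closest work is~\cite{BB}, and we take three ideas from it. The first is to hash the input symbols into a product of many small gadgets. The second is to let a transition use up colors that it does not read, which underlies the compose-and-compress operation of that paper. The third is to control the number of transitions by an outer product in which each step changes one component. Earlier constructions come from color-coding~\cite{AYZ} and divide-and-color~\cite{KMRR}.

We describe automata by set families that contain many chains. Such families have recently been used for space--time tradeoffs for the traveling salesman problem by Ameli, Nederlof, and Wang~\cite{ANW} and by Dallant and Kozma~\cite{DK}. Andoni, Dallant, Kozma, and Yu~\cite{ADKY} analyze them by giving the elements random times and paying mutual information for an auxiliary variable correlated with those times. Our analysis uses both devices. In those papers every element of the ground set is read. Here only $k$ symbols of a much larger alphabet are read, so hash collisions must be handled.

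Two further ideas come from source coding. Our auxiliary guesses are chosen by the random covering argument of rate--distortion theory~\cite{CT}. Our lower bound is a counting version of Ozarow's method for multiple descriptions~\cite{Ozarow}, in which two descriptions are compared after conditioning on a partial view of the source.

For the motivating problem $k$-Path, base two is attainable by other means. Nederlof~\cite{Nederlof} solves the weighted directed problem deterministically in time $2^{k+o(k)}n^{O(1)}$, and Koana~\cite{Koana} and Panolan, Saurabh, Zehavi, and Xue~\cite{PSZX} give randomized approximate counting with base two. Our construction does not improve these algorithms. Our lower bound shows that listing an NFA for $L_{k,n}$ cannot match them.

\subsection{Overview of our results}

\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $\beta$ with
\[
 2.058<\sqrt{2+\sqrt5}\le\beta<2.678
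\]
for which the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For all $1\le k\le n$, a deterministic algorithm outputs an acyclic NFA for $L_{k,n}$ whose size is at most
\[
 \beta^{k+o(k)}n^{O(1)}\le 2.678^k n^{O(1)}\ ,
\]
and it runs within the same bound.
\item For $n\ge k^2$, every NFA for $L_{k,n}$ has at least $\beta^{k-o(k)}$ states.
\end{enumerate}
\end{theorem}

Taking $n=k^2$ in (ii) rules out size $2.058^kn^{O(1)}$. We do not determine the exact value of $\beta$.

Section~\ref{sec:families} defines $\beta$ through set families and reduces the theorem to estimating it. The upper estimate has two ingredients. A product of gadgets has the most states near the middle of the word. There we guess a \emph{guide}, a binary string that predicts which gadgets receive their symbols early, and we forget it once the middle has been passed. We also allow hash collisions. Two symbols in the same gadget need extra memory only between their positions, so collisions between nearby symbols are cheap. Table~\ref{tab:stages} lists the resulting bounds.

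\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Argument & Section & Bound\\
\midrule
Guides, at most one symbol per gadget & \ref{sec:example} & $\beta<3.44$\\
Guides, up to three symbols per gadget & \ref{sec:gadget} & $\beta<2.678$\\
Counting pairs of states & \ref{sec:lower} & $\beta>2.058$\\
\bottomrule
\end{tabular}
\caption{The three estimates of the optimal base.}\label{tab:stages}
\end{table}

\section{Automata as set families}\label{sec:families}

\begin{definition}[Complete family]
A family $\cF$ of subsets of an alphabet \emph{carries} the word $x_1\cdots x_j$ if it contains a chain $W_0\subseteq\cdots\subseteq W_j$ with $x_i\in W_i\setminus W_{i-1}$ for every $i\in[j]$. A family over $[n]$ is \emph{$k$-complete} if it carries every repetition-free word of length $k$. Let $f(k,n)$ be the least size of such a family.
\end{definition}

A carried word is repetition-free, and its prefixes are carried. If $h$ is a map between alphabets and $\cF$ carries $h(x_1)\cdots h(x_j)$, then the \emph{pullback} $\{h^{-1}(W):W\in\cF\}$ carries $x_1\cdots x_j$. In particular, $f(k,n)$ is nondecreasing in $n$.

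\begin{lemma}[From states to sets]\label{lem:states}
Suppose an NFA over $[n]$ accepts every repetition-free word of length $k$ and no word with a repeated symbol. Then it has at least $f(k,n)$ states.
\end{lemma}

\begin{proof}
For a state $q$, let $W_q$ contain every symbol that occurs on some path from the initial state to $q$. Let $q_0,\ldots,q_k$ be an accepting run on $x_1\cdots x_k$. Then $W_{q_{i-1}}\cup\{x_i\}\subseteq W_{q_i}$. If $x_i$ belonged to $W_{q_{i-1}}$, we could reach $q_{i-1}$ by a path containing $x_i$ and then finish the run, accepting a word with a repetition. Hence the sets $W_q$ form a $k$-complete family.
\end{proof}

The converse holds at the level of exponential bases. Appendix~\ref{app:uniform} proves it using standard hashing.

\begin{proposition}[The optimal base]\label{prop:base}
The limit $\beta\triangleq\lim_{k\to\infty}f(k,k^2)^{1/k}$ exists and is finite. For all $1\le k\le n$, an acyclic NFA for $L_{k,n}$ can be listed deterministically in time $\beta^{k+o(k)}n^{O(1)}$.
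\end{proposition}

Lemma~\ref{lem:states} and Proposition~\ref{prop:base} give both parts of Theorem~\ref{thm:main}, apart from the numerical bounds on $\beta$. To prove those bounds, we may ignore transitions and construction time.

\section{Timed gadgets and their amplification}\label{sec:framework}

\subsection{Timed gadgets}

Fix a probability space $(C,\mu)$ of \emph{colors} and a countable family $\cY$ of measurable subsets of $C$, called \emph{local states}. The color set may be infinite, because we will pull all families back to a finite alphabet.

We model positions in the word by times in $[0,1)$. This interval is partitioned into consecutive \emph{cells} $J_1,\ldots,J_r$, each an interval closed on the left and open on the right. Every cell is declared \emph{plain} or \emph{guided}. An \emph{arrival} is a pair $(s,c)$ of a time and a color, and a \emph{history} is a finite set of arrivals. The \emph{template} of a history is the nondecreasing string $\tau$ that lists the cells of its arrivals. For example, $113$ describes two arrivals in $J_1$ and one in $J_3$. If $i$ occurs $\ell_i$ times in $\tau$, put
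\[
 v_\tau\triangleq\prod_{i=1}^r\frac{|J_i|^{\ell_i}}{\ell_i!}\ .
\]
The empty template $\epsilon$ has $v_\epsilon=1$.

\begin{definition}[Timed gadget]\label{def:gadget}
A \emph{timed gadget} consists of cells as above and the following data.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item Finitely many templates $\tau$, with \emph{masses} $m_\tau>0$ and numbers $p_\tau\in(0,1)$, such that $\sum_\tau m_\tau|\tau|=1$. Put $\lambda\triangleq\sum_\tau m_\tau$. A \emph{random copy} $(X,Z)$ is generated by choosing $\tau$ with probability $m_\tau/\lambda$ and then making the following independent choices. For each entry $i$ of $\tau$, the history $X$ receives an arrival with a uniform time in $J_i$ and a $\mu$-random color. The \emph{mode} $Z\in\{0,1\}$ equals $1$ with probability $p_\tau$.
\item For almost every $(X,Z)$, a measurably chosen \emph{run} $t\mapsto Y_t\in\cY$. It is nondecreasing and right-continuous, changes only at arrival times and cell boundaries, and satisfies
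\[
 c\in Y_t\iff t\ge s\qquad\text{for every }(s,c)\in X\ .
\]
\item For each cell $J_i$, two \emph{weight functions} $\rho_{i,0},\rho_{i,1}:\cY\to[0,1]$, each of total sum at most one. They are equal if $J_i$ is plain. The \emph{cost} $K_t\triangleq-\ln\rho_{i,Z}(Y_t)$, for $t\in J_i$, satisfies $\E\sup_tK_t<\infty$.
\end{enumerate}
\end{definition}

Thus $\lambda$ is the number of copies per input symbol, and $m_\tau$ is the number of copies with template $\tau$ per input symbol. Write $\kappa(p)\triangleq p\ln(2p)+(1-p)\ln(2(1-p))$, and define
\begin{align}
 D&\triangleq1+(1-\lambda)\ln\lambda+\sum_\tau m_\tau\ln\frac{m_\tau}{v_\tau}\ ,\label{eq:D}\\
 I&\triangleq\sum_\tau m_\tau\kappa(p_\tau)\ ,\qquad\qquad
 \Phi_i\triangleq\lambda\sup_{t\in J_i}\E K_t\ .\label{eq:I}
\end{align}
These will be the exponents of the numbers of hashes, guides, and product states, respectively.

\subsection{The amplification theorem}

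\begin{theorem}[Amplification]\label{thm:amp}
For a timed gadget, let $\Phi$ be the largest of the numbers $\Phi_i$ over the plain cells and $I+\Phi_i$ over the guided cells. Then $\ln\beta\le D+\Phi$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and let $k$ be large. We use $N\triangleq\lceil(1+\varepsilon)\lambda k\rceil$ copies and put $u\triangleq N/\lambda$.

\paragraph{Step 1: the family for one hash.}
A tuple $y\in\cY^N$ determines the set $W(y)\triangleq\bigcup_{j}(\{j\}\times y_j)$ over the alphabet $[N]\times C$. Let $\cZ\subseteq\{0,1\}^N$ be a nonempty set of at most $\lceil2\e^{u(I+\varepsilon)}\rceil$ guides, to be chosen in Step~3. Put $W(y)$ in $\cF$ whenever, for some cell $J_i$ and some $z\in\cZ$,
\begin{equation}\label{eq:heavy}
 \prod_{j=1}^N\rho_{i,z_j}(y_j)\ge\e^{-u(\Phi_i+\varepsilon)}\ .
\end{equation}
For fixed $i$ and $z$, the left side sums to at most one over all $y$. Hence at most $\e^{u(\Phi_i+\varepsilon)}$ tuples qualify. In a plain cell the condition does not depend on $z$. Therefore
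\begin{equation}\label{eq:size}
 |\cF|\le3r\,\e^{u(\Phi+2\varepsilon)}\ .
\end{equation}

\paragraph{Step 2: typical copies.}
Let $P$ be the law of $X$. Let $\Pi$ be the law of a Poisson process of rate $1/\lambda$ on $[0,1)$ with independent $\mu$-random colors. Under $\Pi$, template $\tau$ has probability $\e^{-1/\lambda}\lambda^{-|\tau|}v_\tau$. Given the template, $P$ and $\Pi$ agree. So on histories with template $\tau$,
\[
 \frac{dP}{d\Pi}=\e^{1/\lambda}\lambda^{|\tau|-1}\frac{m_\tau}{v_\tau}\ .
\]
It follows that $\lambda\E\ln\frac{dP}{d\Pi}(X)=D$. Also $\lambda\E\ln(2\Pr[Z\mid X])=I$ and $\lambda\E|X|=1$.

Consider histories $x=(x_1,\ldots,x_N)$ and modes $z=(z_1,\ldots,z_N)$. Call $(x,z)$ \emph{good} if all $N$ runs are defined and:
\begin{enumerate}[label=(\alph*)]
\item there are at least $k$ arrivals in total, at distinct positive times;
\item $\prod_j\frac{dP}{d\Pi}(x_j)\le\e^{u(D+\varepsilon)}$;
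\item $\prod_j\Pr[Z=z_j\mid X=x_j]\le2^{-N}\e^{u(I+\varepsilon)}$;
\item for all $i$ and all $t\in J_i$, the tuple $y(t)$ of local states at time $t$ satisfies \eqref{eq:heavy}.
\end{enumerate}
We claim that $N$ independent random copies are good with probability $1-o(1)$. For (a)--(c), this is the weak law of large numbers. For (d), split each cell $J_i$ into short intervals $[a,b)$. On such an interval,
\[
 \sup_{a\le t<b}K_t\le K_a+\mathbf 1[\text{some arrival lies in }(a,b)]\cdot\sup_tK_t\ .
\]
The indicated event has probability $O(b-a)$, and $\sup_tK_t$ is integrable. Hence a sufficiently fine partition, independent of $k$, gives $\lambda\E\sup_{a\le t<b}K_t\le\Phi_i+\varepsilon/2$ on every piece. The weak law, applied to these finitely many suprema, proves (d).

The \emph{word of $x$} lists all arrivals in time order, writing $(j,c)$ for an arrival of color $c$ in copy $j$. If $(x,z)$ is good and $z\in\cZ$, then $\cF$ carries this word. Indeed, let $s_1<s_2<\cdots$ be the arrival times and let $s_0=0$. The sets $W(y(s_\ell))$ lie in $\cF$ by (d), and they form the required chain by (G2).

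\paragraph{Step 3: choose the guides.}
Let $\cX$ be the set of $x$ for which the conditional probability of being good is at least $1/2$. For large $k$ we have $P^N(\cX)\ge1/2$. Every $x\in\cX$ satisfies (b), so
\[
 \Pi^N(\cX)\ge\tfrac12\e^{-u(D+\varepsilon)}\ .
\]
By (c), for each $x\in\cX$ at least a fraction $\frac12\e^{-u(I+\varepsilon)}$ of all $z\in\{0,1\}^N$ make $(x,z)$ good. Draw $\lceil2\e^{u(I+\varepsilon)}\rceil$ independent uniform guides. They include such a $z$ with probability at least $1-1/\e>1/2$. By averaging, we can fix $\cZ$ so that, under $\Pi^N$, the word of $x$ has length at least $k$ and is carried by $\cF$ with probability at least
\[
 \delta\triangleq\tfrac14\e^{-u(D+\varepsilon)}\ .
\]

\paragraph{Step 4: cover every word.}
Call a symbol $(j,c)$ \emph{random} if $j$ is uniform in $[N]$ and $c$ is an independent $\mu$-random color. Under $\Pi^N$, the word of $x$, conditioned on its length, consists of independent random symbols. Prefixes of carried words are carried. Hence $\cF$ carries a word of $k$ independent random symbols with probability at least $\delta$.

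Choose $h:[k^2]\to[N]\times C$ with independent random values. The pullback of $\cF$ under $h$ carries each fixed repetition-free word of length $k$ with probability at least $\delta$. There are at most $k^{2k}$ such words. By a union bound, the union of $\lceil\delta^{-1}(2k\ln k+1)\rceil$ independent pullbacks is $k$-complete with positive probability. Together with \eqref{eq:size}, this gives
\[
 \ln\beta\le(1+\varepsilon)(D+\Phi+3\varepsilon)\ .
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection{A first example}\label{sec:example}

Use one color and the two local states $\varnothing$ and $C$. Take four cells of lengths $0.35$, $0.15$, $0.15$, $0.35$, and let the middle two be guided. The templates are $\epsilon,1,2,3,4$, with
\[
 (m_\tau)=(1,\ 0.35,\ 0.15,\ 0.15,\ 0.35),\qquad
 (p_\tau)=(0.5,\ 0.9,\ 0.65,\ 0.35,\ 0.1)\ .
\]
A copy with an arrival moves from $\varnothing$ to $C$ when it arrives. A copy without arrivals makes this move at time $0.35$ in mode $1$, and at time $0.65$ in mode $0$. Then $\lambda=2$, $D=1-\ln2<0.3069$, and $I<0.2714$.

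In $J_1$, give $C$ weight $0.175$ and $\varnothing$ the remaining weight. This yields
\[
 \Phi_1=-0.35\ln0.175-1.65\ln0.825<0.9275\ .
\]
In $J_2$, let $x\in[0,1)$ be the elapsed fraction of the cell. Define the \emph{mass} of an event as $\lambda$ times its probability. Each mode has mass $1$. State $C$ in mode $0$ has mass $0.035+0.0525x$, and state $\varnothing$ in mode $1$ has mass $0.185-0.0975x$. Give these states weights $0.05$ and $0.16$, and give the other state in each mode the remaining weight. The expected cost is linear and decreasing in $x$, and $\Phi_2<0.6355$.

Cells $J_3$ and $J_4$ are symmetric. Theorem~\ref{thm:amp} gives $\ln\beta<1.2344$, so $\beta<3.44$.

\section{A gadget that tolerates collisions}\label{sec:gadget}

\subsection{Tokens}

A copy with two arrivals needs an intermediate state that contains the first color and omits the second. We obtain such states by repeating a small completely separating system~\cite{Spencer}.

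A color is now an infinite sequence $c=(c_1,c_2,\ldots)$ of two-element subsets of $\{1,2,3,4\}$. Under $\mu$, the entries are independent and uniform. For $j\ge1$ and $a\in[4]$, define the \emph{token} $T_{j,a}$ and its weight by
\[
 T_{j,a}\triangleq\{c:a\in c_j\},\qquad \omega(T_{j,a})\triangleq\tfrac54\,6^{-j}\ .
\]
The token weights sum to one. For two lists of colors $A$ and $B$, let $T(A\mid B)$ be the first token, in lexicographic order of $(j,a)$, that contains all of $A$ and none of $B$.

\begin{lemma}[Token costs]\label{lem:token}
For independent $\mu$-random colors $c,c',c''$, the following tokens exist almost surely, and
\begin{align*}
 \E[-\ln\omega(T(c\mid c'))]&=\sigma_2\triangleq\tfrac65\ln6-\ln\tfrac54=1.92696\ldots\ ,\\
 \E[-\ln\omega(T(c,c'\mid c''))]=\E[-\ln\omega(T(c\mid c',c''))]&=\sigma_3\triangleq\tfrac{36}{17}\ln6-\ln\tfrac54=3.57117\ldots\ .
\end{align*}
\end{lemma}

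\begin{proof}
Coordinate $j$ supplies a token for $(c\mid c')$ exactly when $c_j\ne c'_j$, which has probability $5/6$. It supplies one for $(c,c'\mid c'')$ when one of the two elements outside $c''_j$ lies in $c_j\cap c'_j$. This has probability $\frac14+\frac14-\frac1{36}=\frac{17}{36}$. Complementing all entries gives the same probability for $(c\mid c',c'')$. The first successful coordinate is therefore geometric, with mean $6/5$ or $36/17$. Finally, $-\ln\omega(T_{j,a})=j\ln6-\ln\frac54$.
\end{proof}

\subsection{Templates and runs}

We use six cells, of lengths
\[
 0.3,\quad0.085,\quad0.115,\quad0.115,\quad0.085,\quad0.3\ .
\]
Cells $J_3$ and $J_4$ are guided. The \emph{mirror} $\tau^*$ of a template is obtained by replacing each $i$ by $7-i$ and reversing the string. The gadget uses the templates in Table~\ref{tab:templates} and their mirrors, with $m_{\tau^*}=m_\tau$ and $p_{\tau^*}=1-p_\tau$. Summing gives $\sum_\tau m_\tau|\tau|=1$ and $\lambda=1.15$. The values were found by approximate optimization, and the proof uses only the displayed numbers.

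\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lrllr@{}}
\toprule
$\tau$&$10^4m_\tau$&$v_\tau$&$p_\tau$&$10^4m_\tau\ln(m_\tau/v_\tau)\le$\\
\midrule
$1$&1440&0.3&0.88&$-1056.9$\\
$2$&525&0.085&0.88&$-252.9$\\
$11$&450&0.045&0.88&$0.0$\\
$12$&165&0.0255&0.88&$-71.8$\\
$22$&30&0.0036125&0.88&$-5.5$\\
$111$&100&0.0045&0.88&$79.9$\\
$112$&40&0.003825&0.88&$1.8$\\
$13$&60&0.0345&0.8&$-104.9$\\
$23$&35&0.009775&0.8&$-35.9$\\
$113$&10&0.005175&0.8&$-16.4$\\
$3$&800&0.115&0.7&$-290.3$\\
$33$&60&0.0066125&0.7&$-5.8$\\
$14$&25&0.0345&0.7&$-65.6$\\
$24$&15&0.009775&0.7&$-28.1$\\
$15$&5&0.0255&0.5&$-19.6$\\
\midrule
$\epsilon$&3885&1&0.5&$-3673.1$\\
$16$&5&0.09&0.5&$-25.9$\\
$25$&5&0.007225&0.5&$-13.3$\\
$34$&85&0.013225&0.5&$-37.5$\\
\bottomrule
\end{tabular}
\caption{The templates. Each row in the upper part also stands for its mirror. The four templates in the lower part are their own mirrors.}\label{tab:templates}
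\end{table}

The local states are $\varnothing$, $C$, the tokens, and the intersections and unions of two tokens. Let $c,c',c''$ denote the colors of a history in time order. A copy with arrivals changes state at each arrival, as follows:
\[
\begin{array}{ll}
\text{one arrival:}&\varnothing\to C\ ,\\[2pt]
\text{two arrivals:}&\varnothing\to T(c\mid c')\to C\ ,\\[2pt]
111,\ 112,\ 113:&\varnothing\to T(c,c'\mid c'')\cap T(c\mid c')\to T(c,c'\mid c'')\to C\ ,\\[2pt]
666,\ 566,\ 466:&\varnothing\to T(c\mid c',c'')\to T(c\mid c',c'')\cup T(c'\mid c'')\to C\ .
\end{array}
\]
In every case the states increase, and each contains exactly those colors of the history that have already arrived. A copy without arrivals moves from $\varnothing$ to $C$ at the start of $J_3$ in mode $1$, and at the start of $J_5$ in mode $0$. Thus (G2) holds. Intersections occur only in $J_1$, and unions occur only in $J_6$.

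The weights in the first three cells are:
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
&$\varnothing$&$C$&token $T$&$T\cap T'$\\
\midrule
$J_1$&0.82&0.144&$0.0345\,\omega(T)$&$0.0015\,\omega(T)\omega(T')$\\
$J_2$&0.765&0.215&$0.02\,\omega(T)$&0\\
$J_3$, mode $0$&0.914&0.074&$0.012\,\omega(T)$&0\\
$J_3$, mode $1$&0.177&0.8&$0.023\,\omega(T)$&0\\
\bottomrule
\end{tabular}
\end{center}
Here $(T,T')$ ranges over ordered pairs, and unlisted states have weight zero. A set with several descriptions receives the sum of their weights, which can only lower its cost. Every row sums to one.

The weights in $J_{7-i}$ are those in $J_i$, after exchanging $\varnothing$ with $C$, intersections with unions, and the two modes. Reversing time and complementing every color entry makes the same exchanges in the runs and preserves the law of the gadget. Hence $\Phi_{7-i}=\Phi_i$. A run visits at most four states, so Lemma~\ref{lem:token} also gives the integrability required in (G3).

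\subsection{The final numerical bound}

\begin{proposition}\label{prop:upper}
We have $\ln\beta<0.985$, and hence $\beta<2.678$.
\end{proposition}

\begin{proof}
The last column of Table~\ref{tab:templates} sums to $-1872.0$ in the upper part and to $-3749.8$ in the lower part. Since $0.15\ln1.15>0.02096$, equation \eqref{eq:D} gives
\[
 D<1-0.02096-2\cdot0.18720-0.37498<0.2297\ .
\]
Equation \eqref{eq:I} gives
\[
 I=0.55\,\kappa(0.88)+0.021\,\kappa(0.8)+0.18\,\kappa(0.7)=0.19828\ldots<0.1983\ .
\]

It remains to bound $\Phi_1$, $\Phi_2$, and $\Phi_3$. In each cell, $x\in[0,1)$ denotes the elapsed fraction of that cell. Each of its arrivals has then occurred with probability $x$, independently. We measure masses in units of $10^{-4}$, so the total mass is $11500$, and we write $\Psi_i(x)\triangleq10^4\lambda\E K_t$ for $t\in J_i$. Colors are independent of templates, times, and modes. Thus Lemma~\ref{lem:token} applies after conditioning on these. In each final polynomial below, all coefficients have been rounded upward.

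\paragraph{Cell $J_1$.}
Let $F$ be the mass in state $C$. Let $V_2$ and $V_3$ be the masses of two-arrival and three-arrival copies whose state is a single token, and let $V_\cap$ be the mass in intersection states. From the table,
\begin{align*}
 F&=1440x+450x^2+100x^3\ ,& V_2&=900x(1-x)+260x\ ,\\
 V_3&=300x^2(1-x)+50x^2\ ,& V_\cap&=300x(1-x)^2+100x(1-x)\ .
\end{align*}
All remaining mass is in state $\varnothing$. Therefore
\begin{align*}
 \Psi_1(x)&\le11500\ln\tfrac1{0.82}+F\ln\tfrac{0.82}{0.144}+(V_2+V_3)\ln\tfrac{0.82}{0.0345}+V_\cap\ln\tfrac{0.82}{0.0015}\\
 &\qquad+\sigma_2(V_2+V_\cap)+\sigma_3(V_3+V_\cap)\\
 &\le2283+13137x-9705x^2+1693x^3\ .
\end{align*}
This cubic is concave on $[0,1]$. At $x=0.88$ its value is below $7482$ and its derivative has absolute value below $11$. Hence $\Phi_1<0.75$.

\paragraph{Cell $J_2$.}
With the same notation,
\begin{align*}
 F&=1990+730x+30x^2\ ,\\
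 V_2&=165(1-x)+95+60x(1-x)+60x\ ,\\
 V_3&=40(1-x)+10\ .
\end{align*}
The four terms of $V_2$ come from the template groups $\{12\}$, $\{13,14,15,16\}$, $\{22\}$, and $\{23,24,25,26\}$. We obtain
\begin{align*}
 \Psi_2(x)&\le11500\ln\tfrac1{0.765}+F\ln\tfrac{0.765}{0.215}+(V_2+V_3)\ln\tfrac{0.765}{0.02}+\sigma_2V_2+\sigma_3V_3\\
 &\le7416+388x-296x^2\le7416+\frac{388^2}{4\cdot296}<7544\ .
\end{align*}
Hence $\Phi_2<0.7544$.

\paragraph{Cell $J_3$.}
By symmetry, each mode has mass $5750$. Let $F^0$ be the mass in state $C$ and mode $0$. Let $U^1$ be the mass in state $\varnothing$ and mode $1$; copies without arrivals do not contribute to either quantity. Let $V^z$ be the mass in token states and mode $z$. Then
\begin{align*}
 F^0&=330+261x+18x^2\ ,\\
 U^1&=609+614.5(1-x)+42(1-x)^2\ ,\\
 V^0&=21(1-x)+12+10+36x(1-x)+42.5x+28x\ ,\\
 V^1&=84(1-x)+28+10+84x(1-x)+42.5x+12x\ .
\end{align*}
The terms of $F^0$ come from the nonempty templates within $J_1\cup J_2$, from $\{3,13,23,113\}$, and from $\{33\}$. Those of $U^1$ come from the nonempty templates within $J_4\cup J_5\cup J_6$, from $\{3,34,35,36\}$, and from $\{33\}$. The six terms of $V^z$ come from
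\[
 \{13,23,113\},\quad\{14,24\},\quad\{15,16,25,26\},\quad\{33\},\quad\{34\},\quad\{35,36\}\ .
\]
Three-arrival copies contribute $10(1-x)$ to $V^0+V^1$. Therefore
\begin{align*}
 \Psi_3(x)&\le5750\ln\tfrac1{0.914}+F^0\ln\tfrac{0.914}{0.074}+V^0\ln\tfrac{0.914}{0.012}\\
 &\qquad+5750\ln\tfrac1{0.8}+U^1\ln\tfrac{0.8}{0.177}+V^1\ln\tfrac{0.8}{0.023}\\
 &\qquad+\sigma_2(V^0+V^1)+10(1-x)(\sigma_3-\sigma_2)\\
 &\le5493+420x-576x^2\le5493+\frac{420^2}{4\cdot576}<5570\ .
\end{align*}
Hence $\Phi_3<0.557$.

\medskip
Theorem~\ref{thm:amp} now gives
\[
 \ln\beta<0.2297+\max\{0.75,\ 0.7544,\ 0.1983+0.557\}=0.985\ ,
\]
and $\e^{0.985}=2.6778\ldots$\,.
\end{proof}

\section{The lower bound}\label{sec:lower}

Write a random word as $PMS$, where the prefix $P$ and suffix $S$ have equal length and the middle factor $M$ is short. The two chain members just before and just after $M$ both separate $P$ from $S$. If they have nearly the same size, their difference contains few choices of $M$, so many pairs are needed for the same $P$ and $S$. If their sizes are far apart, one of them is unbalanced and separates few choices of $(P,S)$. A weighted count combines the two cases.

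Let $\varphi\triangleq(1+\sqrt5)/2$, and put
\[
 \alpha_0\triangleq\varphi^{-2},\qquad g\triangleq\varphi^{-3}=\sqrt5-2,\qquad
 w(\alpha)\triangleq\sqrt g\,\exp\!\left(\frac{\alpha_0-\alpha}{g}\right)\ .
\]
We use the identities $1-\alpha_0=\varphi^{-1}$ and $1-2\alpha_0=\alpha_0(1-\alpha_0)=g$.

\begin{lemma}[Two inequalities]\label{lem:weights}
Let $d\triangleq\lfloor k/\sqrt5\rfloor$ and $j\triangleq k-2d$. For all $\alpha,\gamma\in[0,1]$,
\[
 1-\alpha-\gamma\le w(\alpha)w(\gamma)
 \qquad\text{and}\qquad
 \bigl(\alpha(1-\alpha)\bigr)^d\,w(\alpha)^j\le38\,g^{k/2}\ .
\]
\end{lemma}

\begin{proof}
Since $\e^t\ge1+t$, we have $w(\alpha)w(\gamma)\ge g+2\alpha_0-\alpha-\gamma=1-\alpha-\gamma$.

The function $\ln\alpha+\ln(1-\alpha)-\alpha$ is concave on $(0,1)$, and its derivative at $\alpha_0$ is $\varphi^2-\varphi-1=0$. Hence $\alpha(1-\alpha)\e^{\alpha_0-\alpha}\le g$ on $[0,1]$. Moreover, $\theta\triangleq j-gd=k-\sqrt5\,d$ lies in $[0,\sqrt5)$. It follows that
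\begin{align*}
 \bigl(\alpha(1-\alpha)\bigr)^dw(\alpha)^j
 &=g^{j/2}\bigl(\alpha(1-\alpha)\e^{\alpha_0-\alpha}\bigr)^d\,\e^{\theta(\alpha_0-\alpha)/g}\\
 &\le g^{j/2+d}\,\e^{\sqrt5\,\varphi}<38\,g^{k/2}\ .\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $1\le k\le n$,
\[
 f(k,n)\ge\frac1{38}\cdot\frac{n(n-1)\cdots(n-k+1)}{n^k}\cdot(2+\sqrt5)^{k/2}\ .
\]
\end{theorem}

\begin{proof}
Let $\cF$ be $k$-complete over $[n]$, and write $\alpha_W\triangleq|W|/n$. Choose $P,S\in[n]^d$ and $M\in[n]^j$ independently and uniformly, with $d$ and $j$ as in Lemma~\ref{lem:weights}.

\paragraph{Step 1: fix the prefix and suffix.}
Let $\cF(P,S)$ consist of the members of $\cF$ that contain every symbol of $P$ and no symbol of $S$. Define
\[
 a(P,S)\triangleq\sum_{W\in\cF(P,S)}w(\alpha_W)^j\ ,\qquad
 b(P,S)\triangleq\sum_{W\in\cF(P,S)}w(1-\alpha_W)^j\ .
\]
Let $\pi(P,S)$ be the probability, over $M$, that $PMS$ is repetition-free.

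If $PMS$ is repetition-free, take a chain $W_0\subseteq\cdots\subseteq W_k$ that carries it. Both $A=W_d$ and $B=W_{d+j}$ belong to $\cF(P,S)$, and all symbols of $M$ lie in $B\setminus A$. For fixed sets $A\subseteq B$, the last event has probability
\[
 (\alpha_B-\alpha_A)^j\le w(\alpha_A)^j\,w(1-\alpha_B)^j\ ,
\]
by the first inequality of Lemma~\ref{lem:weights}. A union bound over the pairs gives $\pi\le ab$. Since $\pi\le1$,
\begin{equation}\label{eq:amgm}
 \pi\le\sqrt\pi\le\sqrt{ab}\le\frac{a+b}2\ .
\end{equation}

\paragraph{Step 2: average over the prefix and suffix.}
A fixed $W\in\cF$ belongs to $\cF(P,S)$ with probability $(\alpha_W(1-\alpha_W))^d$. Apply the second inequality of Lemma~\ref{lem:weights} to $\alpha_W$ and to $1-\alpha_W$. This shows that both $\E a$ and $\E b$ are at most $38\,g^{k/2}|\cF|$. On the other hand, $\E\pi=n(n-1)\cdots(n-k+1)/n^k$. Taking expectations in \eqref{eq:amgm} and using $1/g=2+\sqrt5$ finishes the proof.
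\end{proof}

For $n\ge k^2$, the middle factor in Theorem~\ref{thm:lower} is at least $1-\binom k2/n\ge1/2$. By Lemma~\ref{lem:states}, every NFA for $L_{k,n}$ then has at least $(2+\sqrt5)^{k/2}/76$ states. In particular, $\beta\ge\sqrt{2+\sqrt5}$. Together with Propositions~\ref{prop:base} and~\ref{prop:upper}, this proves Theorem~\ref{thm:main}.

A linear alphabet already suffices to exceed base two. For $n\ge20k$, the middle factor is at least $\exp(-\frac{k^2}{2(n-k)})\ge\e^{-k/38}$, which gives $\Omega(2.004^k)$ states.

\section{Discussion}

The interval known to contain the optimal base shrinks from $[2,3.918]$ to $[2.058,2.678]$, and base two is excluded. The exact value of $\beta$ remains open, and we have no reason to think that either of our bounds is tight. The gadget of Section~\ref{sec:gadget} was kept small enough to check with a calculator. Theorem~\ref{thm:amp} also permits more cells, larger templates, and other local states. The lower bound examines only two positions of a run, and it would be interesting to use more of the chain.

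The construction is asymptotic: the $o(k)$ term in Proposition~\ref{prop:base} is not small for practical $k$. We also do not control the number of accepting runs of a word, so the question of~\cite{BB} about deterministic approximate counting is not addressed here.

\appendix
\section{The limit and the uniform construction}\label{app:uniform}

This appendix proves Proposition~\ref{prop:base}. The hashing below combines the maps of Fredman, Koml\'os, and Szemer\'edi~\cite{FKS} with the interval splitting used by Naor, Schulman, and Srinivasan~\cite{NSS}.

\begin{lemma}[Block hashes]\label{lem:blocks}
Let $1\le q\le k\le n$ and $b\triangleq\lceil k/q\rceil$. There is a family $\cG$ of at most $2n(2k^4)^b$ maps $[n]\to[b]\times[q^2]$ with the following property. For every set of at most $k$ symbols, some map in $\cG$ is injective on the set and sends at most $q$ of its elements to each block $\{i\}\times[q^2]$. The family can be listed in time $(2k^4)^bn^{O(1)}$.
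\end{lemma}

\begin{proof}
Take a prime $p$ with $n<p\le2n$, and consider the maps
\[
 x\mapsto1+\bigl((ax\bmod p)\bmod k^2\bigr),\qquad a\in[p-1]\ .
\]
If distinct $x$ and $y$ collide, then $a(x-y)$ is congruent modulo $p$ to a nonzero multiple of $k^2$ of absolute value below $p$. This happens for at most a fraction $2/k^2$ of the values $a$. Since $\binom k2\cdot2/k^2<1$, each set of at most $k$ symbols is mapped injectively into $[k^2]$ by one of these at most $2n$ maps.

Next cut $[k^2]$ into $b$ consecutive intervals, possibly empty, each containing at most $q$ images. The $b-1$ cut points can be taken in $[k^2]$, so there are at most $k^{2b}$ choices. Finally, apply the first construction with parameters $(k^2,q)$ in place of $(n,k)$ to map each interval into $[q^2]$, injectively on its images. There are at most $2k^2$ choices per interval. Let $\cG$ consist of all the resulting compositions.
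\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
We first show that a complete family can be enlarged with little loss in its exponent.

\paragraph{Step 1: products.}
Let $\cF$ be $q$-complete over $[q^2]$. It also carries all shorter repetition-free words. By interleaving chains, the sets $\bigcup_{i\in[b]}(\{i\}\times W^i)$ with $W^1,\ldots,W^b\in\cF$ carry every repetition-free word that has at most $q$ symbols in each block. Their pullbacks under the maps of Lemma~\ref{lem:blocks}, with $n=k^2$, form a $k$-complete family over $[k^2]$ of size at most
\[
 2k^2\bigl(2k^4|\cF|\bigr)^{\lceil k/q\rceil}\ .
\]
Define the \emph{rate} of $\cF$ as $R\triangleq\frac1q\ln|\cF|$. For $q\ge2$ and $q^2\le k\le q^4$, the new family has rate $R'\le(1+1/q)R+O((\ln q)/q)$. In particular,
\begin{equation}\label{eq:rate}
 1+R'\le(1+R)\bigl(1+O(q^{-1/2})\bigr)\ .
\end{equation}
For an arbitrary $k\ge q^2$, iterate along $q,q^2,q^4,\ldots$ up to the last term whose square is at most $k$, and then pass to $k$. The errors sum to $O(q^{-1/2})$. So \eqref{eq:rate} holds for all $k\ge q^2$, with an absolute implied constant.

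\paragraph{Step 2: the limit.}
Let $R_k\triangleq\frac1k\ln f(k,k^2)$. Taking $q=2$ in \eqref{eq:rate} shows that $R_k$ is bounded. Letting first $k\to\infty$, and then $q\to\infty$ along a sequence that attains the lower limit, gives $\limsup R_k\le\liminf R_k$. Hence $R_k$ converges, and its limit is $\ln\beta$.

\paragraph{Step 3: find an inner family.}
For large $k$, put $q_0\triangleq\lfloor\sqrt{\log_2\log_2k}\rfloor$. There are at most $k$ families over $[q_0^2]$. Exhaustive search therefore finds a smallest $q_0$-complete family in time $k^{O(1)}$. Its rate is $\ln\beta+o(1)$.

Apply Step~1 along $q_0,q_0^2,q_0^4,\ldots$, stopping at the last term $q$ with $q^2\le k$. Then $k^{1/4}<q\le k^{1/2}$. In time $2^{O(q)}k^{O(1)}$ we obtain a $q$-complete family $\cF$ over $[q^2]$ of size at most $\beta^{q+o(q)}$. Add $\varnothing$ to it. For bounded $k$, use $q=1$ and $\cF=\{\varnothing,\{1\}\}$ instead.

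\paragraph{Step 4: list the automaton.}
For each map $h$ from Lemma~\ref{lem:blocks}, form an NFA with states $(\ell,W^1,\ldots,W^b)$, where $0\le\ell\le k$ and $W^i\in\cF$. Its initial state is $(0,\varnothing,\ldots,\varnothing)$. Suppose $h(x)=(i,c)$. If $\ell<k$ and $c\notin W^i$, then on reading $x$ the automaton increments $\ell$ and replaces $W^i$ by any member of $\cF$ that contains $W^i\cup\{c\}$. Merge the initial states of these automata, and make all states accepting. For the exact-length variant, accept only when $\ell=k$.

The counter makes the NFA acyclic. The sets only grow, so no path repeats a symbol. By Lemma~\ref{lem:blocks} and the completeness of $\cF$, every word of $L_{k,n}$ has a path.

Each non-initial state has at most $n|\cF|$ outgoing transitions, because only one component changes. The whole automaton can thus be listed in time
\[
 (2k^4)^b\,|\cF|^{b+1}\,n^{O(1)}\ .
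\]
Here $b\ln k=O(k^{3/4}\ln k)=o(k)$ and $(b+1)q=k+o(k)$. The time, and hence the size, is at most $\beta^{k+o(k)}n^{O(1)}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AYZ} N.~Alon, R.~Yuster, U.~Zwick, Color-coding, J. ACM 42 (1995) 844--856.

\bibitem{ANW} A.~Jabal Ameli, J.~Nederlof, S.~Wang, Improved space-time tradeoffs for permutation problems via extremal combinatorics, arXiv:2604.05661 (2026).

\bibitem{ADKY} A.~Andoni, J.~Dallant, L.~Kozma, H.~Yu, Optimal chain density, entropy, and space-time tradeoffs for the TSP, arXiv:2607.11311 (2026).

\bibitem{BB} R.~Ben Basat, Breaking the $4^k$ barrier for the $k$-distinct language, arXiv:2607.25381 (2026).

\bibitem{BGZ} R.~Ben-Basat, A.~Gabizon, M.~Zehavi, The $k$-distinct language: parameterized automata constructions, Theoret. Comput. Sci. 622 (2016) 1--15.

\bibitem{CT} T.~M.~Cover, J.~A.~Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006.

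\bibitem{DK} J.~Dallant, L.~Kozma, Improved space-time tradeoff for TSP via extremal set systems, arXiv:2604.05645 (2026).

\bibitem{FKS} M.~L.~Fredman, J.~Koml\'os, E.~Szemer\'edi, Storing a sparse table with $O(1)$ worst case access time, J. ACM 31 (1984) 538--544.

\bibitem{KMRR} J.~Kneis, D.~M\"olle, S.~Richter, P.~Rossmanith, Divide-and-color, in: Proc. WG 2006, pp.~58--67.

\bibitem{Koana} T.~Koana, Approximate counting of $k$-paths in $O^*(2^k)$ time, arXiv:2609.26246 (2026).

\bibitem{NSS} M.~Naor, L.~J.~Schulman, A.~Srinivasan, Splitters and near-optimal derandomization, in: Proc. FOCS 1995, pp.~182--191.

\bibitem{Nederlof} J.~Nederlof, Weighted $k$-Path and other problems in almost $O^*(2^k)$ deterministic time via dynamic representative sets, arXiv:2512.08583 (2025).

\bibitem{Ozarow} L.~Ozarow, On a source-coding problem with two channels and three receivers, Bell Syst. Tech. J. 59 (1980) 1909--1921.

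\bibitem{PSZX} F.~Panolan, S.~Saurabh, M.~Zehavi, J.~Xue, Counting paths and trees via exterior algebra, arXiv:2609.14682 (2026).

\bibitem{Spencer} J.~Spencer, Minimal completely separating systems, J. Combin. Theory 8 (1970) 446--447.

\end{thebibliography}

\end{document}
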